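# A short proof of the Kaftal–Ng–Zhang theorem on strong sums of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaftal, Ng and Zhang characterized the positive elements of a σ-finite factor that are strongly convergent sums of projections. In type II they assumed diagonalizability, a hypothesis later removed by Cao, Fang and Yao. We give a short, self-contained proof of the whole theorem, without that hypothesis. One argument covers types I and II, with finite or infinite traces, and type III is reduced to type I. The main new step is an exhaustion whose remainders alternate in sign, so that their limit vanishes without any estimate.

## 1. Introduction

Let $M$ be a σ-finite von Neumann factor. If $M$ is semifinite, $\tau$ denotes a faithful normal semifinite trace, normalized in type I so that minimal projections have trace 1. For $A\in M^+$, let $\chi_A$ be its spectral measure and $R_A$ its range projection. The *excess* and *defect* of $A$ are

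$$A_+=(A-1)\chi_A(1,\infty),\qquad A_-=(1-A)\chi_A(0,1),$$

so that

$$A-R_A=A_+-A_-. \tag{1}$$

We call $A$ a *strong sum of projections* if $A=\sum_jP_j$ in the strong operator topology, for a finite or countable family of projections $P_j\in M$. The projections need not be orthogonal.

**Theorem** ([KNZ, Theorem 1.1], [CFY1, Theorem 1.1]). *An operator $A\in M^+$ is a strong sum of projections if and only if:*

1. *for $M$ of type I: either $\tau(A_+)=\infty$, or $\tau(A_-)\le\tau(A_+)<\infty$ and $\tau(A_+)-\tau(A_-)$ is an integer;*
2. *for $M$ of type II: $\tau(A_+)\ge\tau(A_-)$;*
3. *for $M$ of type III: either $\|A\|>1$ or $A$ is a projection.*

### Previous results and proofs

Fillmore [Fi] settled the finite rank case. Dykema, Freeman, Kornelson, Larson, Ordower and Weber [D+] showed that essential norm greater than 1 is sufficient in $B(H)$.

Kaftal, Ng and Zhang [KNZ] proved the Theorem, with sufficiency in type II stated for diagonalizable $A$. Their sufficiency proof iterates a $2\times2$ matrix identity in three different ways:

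- For finite traces in type I, they use recursions whose convergence is proved by estimating infinite products (their §4).
- In type II, they use a Euclidean algorithm on traces (§5).
- For infinite traces and type III, they use a further block decomposition (§6).

Bourin and Lee [BL] extended the infinite trace case in $B(H)$ to sums of equivalent positive operators. Dragan and Kaftal [DK] studied such sums in factors.

The simplest treatment of the finite trace cases known to me is that of Cao, Fang and Yao [CFY1], inspired by Choi and Wu [CW]. They show by a maximality argument that an *integrable* self-adjoint operator of trace zero has a zero block diagonal. With this they remove diagonalizability and reprove the finite trace case in type I. Their proof still treats the types separately and relies on two of the three constructions above. It uses [KNZ, Lemma 5.1 or Theorem 5.2] for strict inequality in type II, and [KNZ, Theorem 6.6] whenever $\tau(A_+)=\infty$. It does not address type III. In [CFY2] they build on this work to show that finitely many projections suffice in type $\mathrm{II}_1$, a refinement not considered here.

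### What is new

The statement of the Theorem is known. The contribution of this note is a proof that uses none of the three constructions of [KNZ]. It has three ingredients.

- **Alternating exhaustion.** Proposition 2 removes integrability from the zero-diagonal theorem of [CFY1] for σ-finite factors. We run the maximality argument along an increasing sequence of corners whose traces alternate in sign. The limit of the remainders is then both positive and negative, hence zero. For $B(H)$ the zero-diagonal criterion is classical; see Fan and Fong [FF] and Fan [Fa]. I have not found this argument, or the non-integrable type II statement, in the literature.
- **One equation for types I and II.** Both conditions say that $\tau(A_+)=\tau(A_-)+\tau(Q)$ for some projection $Q$ in an amplification of $M$. Adjoining $Q$ reduces every case to a single application of Proposition 2.
- **Reduction of type III to type I** by a binary expansion.

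The maximality argument and the idea of Lemma 1 come from [CFY1, §2]. The link between sums of projections and diagonals, including the addition of a zero summand, comes from frame theory; see [AMRS, Proposition 4.5], [KNZ, Proposition 3.1] and [CW].

No result of these papers is assumed below. We use only the spectral theorem, basic properties of normal traces, and comparison of projections in factors, as in [KR].

## 2. Zero diagonals

Let $X$ be self-adjoint. We write $X^+$ and $X^-$, with superscripts, for its usual positive and negative parts. A projection $E$ is *isotropic* for $X$ if $EXE=0$.

**Lemma 1.** *Let $X$ be a self-adjoint element of a factor $N$. If no nonzero projection of $N$ is isotropic for $X$, then $X\ge0$ or $X\le0$.*

*Proof.* Suppose that neither inequality holds. Then for some $\varepsilon>0$ both $p=\chi_X[\varepsilon,\infty)$ and $q=\chi_X(-\infty,-\varepsilon]$ are nonzero. Since $N$ is a factor, there is a nonzero partial isometry $v\in N$ with $e:=v^*v\le p$ and $vv^*\le q$.

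Let $h=f(X)$, where $f(t)=|t|^{-1/2}$ for $|t|\ge\varepsilon$ and $f(t)=0$ otherwise. Then $hXh=p-q$. The element $y=h(e+v)$ is nonzero, since $py=he\neq0$, and

$$y^*Xy=(e+v)^*(p-q)(e+v)=e-v^*v=0.$$

So the range projection of $y$ is nonzero and isotropic, a contradiction. ∎

**Proposition 2.** *Let $N$ be a σ-finite factor with a faithful normal semifinite trace $\tau$. Let $X=X^*\in N$ satisfy*

$$\tau(X^+)=\tau(X^-)\in[0,\infty].$$

*Then $1$ is the sum of a finite or countable orthogonal family of projections in $N$ that are isotropic for $X$.*

*Proof.* **Step 1: alternating corners.** There are projections $G_n\uparrow1$ such that each $G_nXG_n$ is integrable and

$$(-1)^n\,\tau(G_nXG_n)\ge0. \tag{2}$$

Indeed, if $\tau(X^\pm)<\infty$, take $G_n=1$. Otherwise, use σ-finiteness to choose projections of finite trace $p_k\uparrow\chi_X[0,\infty)$ and $q_l\uparrow\chi_X(-\infty,0)$. Then

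$$\tau\big((p_k+q_l)X(p_k+q_l)\big)=\tau(p_kX^+p_k)-\tau(q_lX^-q_l).$$

Both terms on the right are finite, and by normality they tend to $\infty$ with $k$ and $l$ respectively. So we can choose strictly increasing sequences $k_n,l_n$ for which the first term is the larger when $n$ is even and the second is the larger when $n$ is odd. Put $G_n=p_{k_n}+q_{l_n}$.

**Step 2: exhaustion.** Let $\mathcal F_0=\emptyset$. For each $n\geq 1$, use Zorn's lemma to extend $\mathcal F_{n-1}$ to a maximal orthogonal family $\mathcal F_n$ of nonzero isotropic subprojections of $G_n$. Put

$$F_n=G_n-\sum_{E\in\mathcal F_n}E.$$

By maximality and Lemma 1, applied in $F_nNF_n$, either $F_nXF_n\ge0$ or $F_nXF_n\le0$. The functional $Z\mapsto\tau(G_nXG_nZ)$ is normal, so

$$\tau(F_nXF_n)=\tau(G_nXG_n)-\sum_{E\in\mathcal F_n}\tau(EXE)=\tau(G_nXG_n).$$

Since $\tau$ is faithful, (2) now determines the sign:

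$$(-1)^nF_nXF_n\ge0. \tag{3}$$

**Step 3: the limit.** The union $\mathcal F=\bigcup_n\mathcal F_n$ is an orthogonal family of nonzero isotropic projections, countable by σ-finiteness. Since $G_n\uparrow 1$, the projections $F_n$ converge strongly to

$$F=1-\sum_{E\in\mathcal F}E.$$

Hence $F_nXF_n\to FXF$ strongly. By (3), the even terms give $FXF\ge0$ and the odd terms give $FXF\le0$. So $F$ is isotropic too, and $\mathcal F\cup\{F\}$ is the required family. ∎

*Remark.* When the traces are infinite, a single maximal family need not suffice. On $\ell^2$, with basis $e_0,e_1,\dots$, let $X=\operatorname{diag}(1,1,-1,1,-1,\dots)$. The projections onto the vectors $e_{2k-1}\pm e_{2k}$, $k\ge1$, form a maximal orthogonal isotropic family that misses $e_0$. The alternation in (2) rules out such a remainder.

## 3. Proof of the Theorem in types I and II

Let $N=M\,\overline\otimes\,B(\ell^2)$, and let $(e_{ij})_{i,j\ge0}$ be the standard matrix units of $B(\ell^2)$. Then $N$ is a σ-finite factor with trace $\tau\otimes\operatorname{Tr}$, which we again denote by $\tau$. Identify $M$ with the corner $M\otimes e_{00}$.

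The set of traces of projections of $N$ is

$$D=\{0,1,2,\dots,\infty\}\ \text{ in type I},\qquad D=[0,\infty]\ \text{ in type II}.$$

Every value in $D$ is attained by a projection orthogonal to $1\otimes e_{00}$, because $1\otimes(1-e_{00})$ is equivalent to the identity of $N$. Conditions 1 and 2 of the Theorem both say exactly that

$$\tau(A_+)=\tau(A_-)+d\quad\text{for some }d\in D. \tag{4}$$

**Sufficiency.** Assume (4), and assume $A\neq0$. Choose a projection $Q\in N$ with $Q\perp R_A$ and $\tau(Q)=d$, and put $S=R_A+Q$. By (1),

$$X:=A-S=A_+-(A_-+Q).$$

The operators $A_+$ and $A_-+Q$ have orthogonal supports, so they are $X^+$ and $X^-$. By (4) they have the same trace. Proposition 2, applied in $SNS$, gives orthogonal projections $E_j$ with $\sum_jE_j=S$ and $E_jXE_j=0$, that is,

$$E_jAE_j=E_j.$$

Thus $A^{1/2}E_j$ is a partial isometry, and $P_j=A^{1/2}E_jA^{1/2}$ is a projection. It lies in the corner $M$ because $A^{1/2}$ does. Finally,

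$$\sum_jP_j=A^{1/2}SA^{1/2}=A$$

in the strong operator topology.

**Necessity.** This is a streamlined form of the Gram matrix argument of [KNZ, §3]. Let $A=\sum_{j\ge1}P_j$, and put

$$T=\sum_jP_j\otimes e_{j0},\qquad B=TT^*,\qquad E_j=P_j\otimes e_{jj},\qquad S=\sum_jE_j.$$

Since $\sum_j\|P_j\xi\|^2=\langle A\xi,\xi\rangle$ for every vector $\xi$, the series for $T$ converges strongly and $T^*T=A$. The polar decomposition $T=VA^{1/2}$ gives $B=VAV^*$ with $V^*V=R_A$. Hence $B_\pm=VA_\pm V^*$, and so $\tau(B_\pm)=\tau(A_\pm)$.

Since $ST=T$, we have $R_B\le S$, so $Q=S-R_B$ is a projection. Since $E_jT=P_j\otimes e_{j0}$, we have $E_jBE_j=E_j$. Compressing the identity $B-S=B_+-(B_-+Q)$ by $E_j$ therefore gives

$$E_jB_+E_j=E_j(B_-+Q)E_j. \tag{5}$$

Every positive $Y\in SNS$ satisfies

$$\tau(Y)=\sum_j\tau(Y^{1/2}E_jY^{1/2})=\sum_j\tau(E_jYE_j).$$

Taking traces in (5) and summing over $j$ yields $\tau(A_+)=\tau(A_-)+\tau(Q)$ in $[0,\infty]$. This is (4). ∎

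## 4. Proof of the Theorem in type III

**Necessity.** Suppose that $A=\sum_jP_j$ and $\|A\|\le1$. Then $P_i\le 1-P_j$ for $i\ne j$. So the $P_j$ are orthogonal, and $A$ is a projection.

**Sufficiency.** There is nothing to prove for a projection, so let $\|A\|>1$.

Suppose first that $A$ has finite spectrum. Split each nonzero eigenprojection of $A$ into an infinite sequence of nonzero orthogonal projections. The resulting projections sum to 1, and they are all equivalent because $M$ is a σ-finite type III factor. They are therefore the diagonal matrix units of a subfactor isomorphic to $B(\ell^2)$. In that subfactor, $A$ is a diagonal operator with an eigenvalue greater than 1 of infinite multiplicity. So $\operatorname{Tr}(A_+)=\infty$, and $A$ is a strong sum of projections by the type I case.

In general, fix $1<c<\|A\|$ and put $E=\chi_A[c,\infty)\ne0$. Let $\mathcal A$ be a maximal abelian self-adjoint subalgebra of $M$ containing $A$. It has no minimal projection: every subprojection in $M$ of such a projection would commute with $\mathcal A$ and hence lie in $\mathcal A$, so $M$ would have a minimal projection. We can therefore write $E=\sum_{k\ge1}E_k$ with nonzero orthogonal projections $E_k\in\mathcal A$.

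Next, $0\le (A-cE)/\|A\|\le1$. Applying the binary digit functions on $[0,1]$ to this operator gives projections $Q_k\in\mathcal A$ with

$$A-cE=\|A\|\sum_{k\ge1}2^{-k}Q_k.$$

Thus, in the strong operator topology,

$$A=\sum_{k\ge1}A_k,\qquad A_k=cE_k+2^{-k}\|A\|\,Q_k.$$

Each $A_k$ has finite spectrum, because $E_k$ and $Q_k$ commute, and $\|A_k\|\ge c>1$. By the first case, each $A_k$ is a strong sum of projections. A strongly convergent series of positive operators is the supremum of its finite partial sums, so the resulting double series can be rearranged as a single one. Hence $A$ is a strong sum of projections. ∎
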